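\documentclass{amsart}
\usepackage{amsmath,amssymb}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{defi}{Definition}
\newtheorem{remark}{Remark}

\def\P{{\mathbb P}}
\def\E{{\mathbb E}}
\def\F{{\mathbb F}}
\def\bP{{\mathbf P}}
\def\bE{{\mathbf E}}
\def\eps{\varepsilon}
\newcommand{\diff}{\mathrm{d}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\spn}{span}
\DeclareMathOperator{\df}{def}
\DeclareMathOperator{\logit}{logit}
\DeclareMathOperator{\KL}{KL}
\newcommand{\proofstep}[1]{\par\medskip\noindent\textit{#1.}\enspace\ignorespaces}

\title[The error exponent of regular LDPC codes]{The exact error exponent of regular LDPC codes on the binary erasure channel}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The block error probability of a random $(\ell,k)$-regular low-density parity-check code on the binary erasure channel, under maximum-likelihood decoding, is shown to have a deterministic exponential rate. The rate is computed explicitly for all $k>\ell\ge3$ and every erasure probability. Near the threshold it is the exponent predicted by Mora and Rivoire~\cite{MRa,MRb}. We find exactly where their prediction holds, which for the $(3,6)$ ensemble is a smaller interval than conjectured, and we settle the low noise regime that they left open. The upper bound on the error probability comes from an interpolation under a tilted measure. The lower bound combines a comparison with a tree, a second moment estimate and an approximation of ranks by matching numbers.
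\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}
We determine how fast the decoding error of Gallager's regular low-density parity-check (LDPC) codes~\cite{Gal63} decays with the block length on the binary erasure channel.

\subsection{The regular LDPC ensemble}
Fix integers $k>\ell\ge3$. Take $n$ bits with $\ell$ sockets each and $m=\ell n/k$ checks with $k$ sockets each, and join the two sets of sockets by a uniformly random bijection. Let $H\in\F_2^{m\times n}$ be the matrix of edge multiplicities modulo $2$. The code is $\mathcal C=\ker H$, and its design rate is $R=1-\ell/k$. We write $\P,\E$ for the law of the code. An event holds \emph{with high probability} (w.h.p.) if its $\P$-probability tends to one as $n\to\infty$.

The channel erases a random set $\xi\subset\{1,\dots,n\}$, which contains each bit independently with probability $p\in(0,1)$. We write $\bP_p,\bE_p$ for the law of $\xi$. The receiver is left with $2^{\nu(\xi)}$ equally likely codewords, where
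\[
\nu(\xi):=\dim\{c\in\mathcal C:\supp c\subset\xi\}.
\]
The error probability of maximum-likelihood decoding is $\bE_p[1-2^{-\nu}]$. It is within a factor two of
\[
P_n(p):=\bP_p(\nu(\xi)\ge1),
\]
which is a random variable depending on the code.

\subsection{The error exponent}
The \emph{typical error exponent} is the limit of $-\frac1n\log P_n(p)$, if this limit exists. For dense random linear codes such exponents are classical, see Barg and Forney~\cite{BF}.

For LDPC codes, lower bounds on the exponent were derived from the average weight spectrum by Gallager~\cite{Gal63} and by Miller and Burshtein~\cite{MB,BM}. The threshold $p_c$ was identified by M\'easson, Montanari and Urbanke~\cite{MMU}. For bounds in the other direction, the second moment method was used by Rathi~\cite{Rathi}, by Barak and Burshtein~\cite{BB} and, for iterative decoding, by Goldenberg and Burshtein~\cite{GB}. These estimates are evaluated numerically for each ensemble, and they hold with a probability that does not tend to one.

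In 2006, Mora and Rivoire~\cite{MRa,MRb} used the non-rigorous cavity method to compute a candidate exponent $E_*(p)$ for the ensemble from which a few bad codes have been removed. They conjectured in~\cite{MRa} that it is exact on an explicit interval $[p_e,p_c]$. They regarded their results for $p<p_e$ as only approximate, and posed this range as an open problem.

\subsection{Main Contributions}
We prove that $-\frac1n\log P_n(p)$ converges in probability, for all $k>\ell\ge3$ and all $p$. Let $g$ be the growth rate of the average weight spectrum and let $\delta$ be its first positive zero. The limit is
\[
\min\{E_*(p),\ \delta\log(1/p)\}\qquad\text{for }p_e<p<p_c,
\]
and it is
\[
-\max_{\delta\le\omega\le\omega_e}\{g(\omega)+\omega\log p\}\qquad\text{for }p\le p_e,
\]
with an explicit constant $\omega_e$. The conjectured formula is thus always correct near $p_c$, and it is correct on all of $[p_e,p_c]$ if and only if $E_*(p_e)\le\delta\log(1/p_e)$. This condition holds for $(\ell,k)=(3,4)$ and fails for $(3,6)$.

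Our main tool is an estimate of the fractional moments $\bE_p[q^{\nu};\nu\ge1]$ for real $q\in(1,2]$. It plays the role that the bound of Gallager~\cite{Gal65} plays for dense codes. We single out one codeword and tilt the law of the rest of the code by $(q/2)^\nu$. Under the tilted law we replace the columns of $H$ one at a time by unit vectors. This is an interpolation in the sense of Guerra~\cite{Guerra}, Franz and Leone~\cite{FL} and Montanari~\cite{Mon}. Since we keep track of the weight of the chosen codeword, we can estimate the event $\{\nu\ge1\}$ even though it is exponentially rare.

For the matching lower bound we integrate a differential inequality downwards from $p=1$, as in the area argument of~\cite{MMU}, but under the measure tilted by $q^\nu$. The upper bound is what keeps the error term in this inequality small. Below $p_e$ we need two more ingredients. The first is that a typical code has about the average number of codewords of a given weight. For this we verify the second moment condition of~\cite{Rathi} for all degrees and apply small subgraph conditioning~\cite{RW,Janson}, as suggested in~\cite{Rathi}. The second is a superexponential form of the relation between ranks and matching numbers studied by Lelarge~\cite{Lel} and Coja-Oghlan et al.~\cite{CEGHR}.

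\subsection*{Outline of the paper}
Section~\ref{sec:pot} defines the functions that appear in the exponent and gives their elementary properties. Section~\ref{sec:main} states the two theorems and treats two examples. Section~\ref{sec:upper} contains the interpolation and the upper bound. Section~\ref{sec:est} collects the estimates used for the lower bound. Section~\ref{sec:proofs} proves the theorems. Appendices~\ref{app:overlap} and~\ref{app:three} contain two calculus lemmas.

\section{Weight Spectrum and Bethe Potential}\label{sec:pot}
This section is deterministic, apart from the formula for the average spectrum and its standard consequence for the minimum distance.

\subsection{Basic Notations}
Logarithms are natural. We put
\[
K:=k-1,\qquad \gamma:=\frac{\ell}{\ell-1},\qquad \bar x:=1-x.
\]
We write $h$ for the binary entropy function and $\KL(x\|y)$ for the relative entropy of two Bernoulli laws. Let $A_j$ be the number of codewords of weight $j$, and let $d_{\min}$ be the least weight of a nonzero codeword.

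\begin{defi}[Average spectrum]
Let $f(z):=\frac12\big((1+z)^k+(1-z)^k\big)$ and
\[
g(\omega):=-(\ell-1)h(\omega)+\frac{\ell}{k}\inf_{z>0}\log\frac{f(z)}{z^{k\omega}},\qquad\omega\in[0,1].
\]
\end{defi}

Call a set of check sockets \emph{even} if it meets each check in an even number of sockets. A word is a codeword exactly when the check sockets joined to its support form an even set. Hence
\begin{equation}\label{eq:EA}
\E A_j=\binom nj\binom{\ell n}{\ell j}^{-1}[z^{\ell j}]f(z)^m\le(\ell n+1)e^{ng(j/n)}.
\end{equation}

\begin{defi}[Bethe potential]
For $q\in[1,2]$ and $x\in[0,1]$ let $z_q(x):=x/(x+q\bar x)$. For $\eta\in(0,1]$ we abbreviate
\[
\zeta=\zeta(\eta):=1-\bar\eta^K,\qquad z:=z_q(\eta),\qquad\tilde z:=z_q(\zeta),\qquad D:=1+(q-1)\bar\eta^k.
\]
For $p\in(0,1]$ we define
\begin{align*}
\Psi(q,p,\eta)&:=\frac{\ell}{k}\log\frac Dq+\ell\log\big(1+(q-1)z\big)-(\ell-1)\log\big(1+(q-1)p^{1-\gamma}z^\gamma\big),\\
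\Omega(q,p,\eta)&:=\frac q2\cdot\frac{p^{1-\gamma}z^\gamma}{1+(q-1)p^{1-\gamma}z^\gamma}.
\end{align*}
We also define
\[
p_q(\eta):=\frac{z}{\tilde z^{\,\ell-1}},\qquad\omega_q(\eta):=\frac{\eta\zeta}{2D},\qquad
Y(\eta):=\eta\zeta-\frac{\ell}{k}\big(1-\bar\eta^k-k\eta\bar\eta^K\big).
\]
\end{defi}

The function $\omega_q$ is increasing. Let $\pi^\eta$ be the binomial law with parameters $(k,\eta)$ conditioned to be at least $2$. Its mean increases strictly from $2$ to $k$ with $\eta$, and $Y(\eta)$ has the sign of this mean minus $\ell$. So $Y$ has a unique zero $\eta_*\in(0,1)$, with $Y<0$ on $(0,\eta_*)$ and $Y>0$ on $(\eta_*,1]$.

\subsection{The critical points of the potential}

\begin{lemma}\label{lem:pot}
Let $q\in[1,2]$.
\begin{enumerate}[label=(\alph*)]
\item The function
\[
\lambda_q(\eta):=\frac{\diff\log\tilde z}{\diff\log z}=\frac{K\eta\bar\eta^{K-1}(\eta+q\bar\eta)}{\zeta(\zeta+q\bar\zeta)}
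\]
decreases strictly from $1$ to $0$ on $(0,1)$, and it increases with $q$. The derivative $p_q'$ has the sign of $1-(\ell-1)\lambda_q$. Thus $p_q$ first decreases from $+\infty$ and then increases to $p_q(1)=1$.
\item If $q>1$, then $\partial_\eta\Psi(q,p,\eta)$ has the sign of $p-p_q(\eta)$.
\item If $p=p_q(\eta)$, then $\Omega(q,p,\eta)=\omega_q(\eta)$ and
\[
p\,\partial_p\Psi=2\Big(1-\frac1q\Big)\omega_q(\eta),\qquad q\,\partial_q\Psi=\frac{Y(\eta)}{D},
\]
\begin{equation}\label{eq:Psifix}
\Psi=R\log q+(\ell-1)\log(\zeta+q\bar\zeta)-\log(\eta+q\bar\eta)-\Big(\ell-1-\frac{\ell}{k}\Big)\log D.
\end{equation}
\item The function $\omega_2$ maps $(0,1]$ onto $(0,1/2]$. If $\omega=\omega_2(\eta)$ and $p=p_2(\eta)$, then
\[
\frac{\omega}{\bar\omega}=z_2(\eta)z_2(\zeta),\qquad g'(\omega)=-\log p,\qquad g(\omega)+\omega\log p=\Psi(2,p,\eta).
\]
Moreover $g(\omega)\le g(1-\omega)$ for $\omega\ge1/2$.
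\end{enumerate}
\end{lemma}

\begin{proof}
Put $Z=\eta+q\bar\eta$ and $\tilde Z=\zeta+q\bar\zeta$. We use the identities
\begin{equation}\label{eq:id}
1+(q-1)z=\frac qZ,\qquad 1+(q-1)z\tilde z=\frac{qD}{Z\tilde Z}.
\end{equation}

(a) With $\bar\eta=e^{-y}$ we have $\lambda_q=K\chi(y)/\chi(Ky)$, where $\chi(y)=e^y-1+(q-1)(1-e^{-y})$. Since $q\le2$, the Taylor coefficients of $\chi$ are non-negative. So $\log\chi$ is a strictly convex function of $\log y$, and $\chi(Ky)/\chi(y)$ increases strictly from $K$ to $\infty$. The ratio $Z/\tilde Z$ increases with $q$ because $\bar\eta>\bar\zeta$. The rest follows from $\log p_q=\log z-(\ell-1)\log\tilde z$.

(b) Let $\Phi(x)=(1-x)/(Z+(q-1)\eta x)$, which is decreasing for $x>0$. By~\eqref{eq:id} we have $\Phi(\tilde z)=\bar\eta^K/D$. Differentiation gives
\[
\partial_\eta\Psi=\ell(q-1)\Big[\Phi\big((z/p)^{1/(\ell-1)}\big)-\Phi(\tilde z)\Big].
\]

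(c) Here $p^{1-\gamma}z^\gamma=z\tilde z$. The formulas for $\Omega$, $\partial_p\Psi$ and $\Psi$ follow from~\eqref{eq:id}. In the same way
\[
qD\,\partial_q\Psi=-\frac{\ell}{k}(1-\bar\eta^k)+\ell(D-\bar\eta\tilde Z)-(\ell-1)\eta\zeta,
\]
which equals $Y(\eta)$ because $D-\bar\eta\tilde Z=\eta$.

(d) For $z=z_2(\eta)$ we have $(1-z)/(1+z)=\bar\eta$ and $zf'(z)=k\,\omega_2(\eta)f(z)$. So this $z\le1$ attains the infimum that defines $g(\omega)$. By~\eqref{eq:id}, $\omega/\bar\omega=z\tilde z$. Hence $g'(\omega)=(\ell-1)\log(z\tilde z)-\ell\log z=-\log p$, and
\[
g(\omega)-\omega g'(\omega)=(\ell-1)\log\bar\omega+\frac{\ell}{k}\log f(z)=\Psi(2,p,\eta).
\]
The last claim follows from $z^kf(1/z)\le f(z)$ for $0<z\le1$.
\end{proof}

Let $\eta_0$ be the unique solution of $p_2(\eta)=1$ in $(0,1)$, and let $\omega_0=\omega_2(\eta_0)$. By Lemma~\ref{lem:pot}, $g$ decreases from $g(0)=0$ on $[0,\omega_0]$ and increases to $g(1/2)=R\log2$ on $[\omega_0,1/2]$. So $g\le R\log2$ on $[0,1]$, and $g$ has a unique zero $\delta\in(\omega_0,1/2)$. Gallager's distance bound states that
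\begin{equation}\label{eq:dist}
\text{for every $\eps>0$, w.h.p. }\quad d_{\min}\ge(\delta-\eps)n.
\end{equation}
See~\cite{Gal63}, and~\cite[Section~VI]{Yang} for the present version of the ensemble.

\subsection{The cavity exponent}

\begin{defi}
Let $p_*(q):=p_q(\eta_*)$ and
\[
p_c:=p_*(1),\qquad p_e:=p_*(2),\qquad\omega_e:=\omega_2(\eta_*).
\]
We call $q\in(1,2]$ \emph{admissible} if $(\ell-1)\lambda_q(\eta_*)<1$. For admissible $q$ and $p\in[p_*(q),1]$, let $\eta_+=\eta_+(q,p)$ be the unique solution of $p_q(\eta)=p$ in $[\eta_*,1]$, and let
\[
\phi(q,p):=\Psi(q,p,\eta_+).
\]
\end{defi}

Admissibility is an open condition in $(1,2]$, and it passes to smaller values of $q$. By Lemma~\ref{lem:pot}, the functions $\eta_+$ and $\phi$ are continuous, $\phi(q,1)=R\log q$, and
\begin{equation}\label{eq:dphi}
p\,\partial_p\phi=2\Big(1-\frac1q\Big)\omega_q(\eta_+),\qquad q\,\partial_q\phi=\frac{Y(\eta_+)}{1+(q-1)\bar\eta_+^k}.
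\end{equation}

\begin{lemma}\label{lem:curve}
\leavevmode
\begin{enumerate}[label=(\alph*)]
\item Every $q\in(1,2]$ with $q\le\ell/2$ is admissible.
\item The function $p_*$ decreases strictly on $[1,2]$. So the relation
\[
E_*(p_*(q)):=-\Psi(q,p_*(q),\eta_*),\qquad 1\le q\le2,
\]
defines a function on $[p_e,p_c]$. It is an increasing convex function of $\log(1/p)$, and it vanishes at $p_c$ together with its derivative. Moreover $\omega_e>\delta$.
\item For admissible $q$, the ratio $\phi(q,p)/\log(1/p)$ increases on $[p_*(q),1)$.
\end{enumerate}
\end{lemma}

\begin{proof}
In (a) and (b) all functions are evaluated at $\eta=\eta_*$. We write $\pi=\pi^{\eta_*}$.

(a) The law $\pi$ is log-concave, so all its hazard rates are at least $\pi(2)$. Its mean is $\ell$, hence $\ell-2\le(1-\pi(2))/\pi(2)$, that is, $\pi(2)\le1/(\ell-1)$. We have $\lambda_1=2\pi(2)/\ell$ and $\lambda_q<q\lambda_1$ for $q>1$. Thus $(\ell-1)\lambda_q<2q/\ell$.

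(b) We have
\begin{equation}\label{eq:dp}
-\frac{\diff\log p_*}{\diff q}=\frac{\bar\eta}{\eta+q\bar\eta}\Big(1-(\ell-1)\lambda_q\frac{\zeta}{K\eta}\Big).
\end{equation}
For $\ell\ge4$ this is positive by (a), since $\zeta\le K\eta$. Let $\ell=3$ and $\mu=(K-\frac32)\eta/\bar\eta$. Since $\pi$ has mean $3$ and $(k-2)(k-3)\le(K-\frac32)^2$,
\[
1=\sum_{d\ge4}(d-3)\frac{\pi(d)}{\pi(2)}\le\sum_{d\ge4}(d-3)\frac{2\mu^{d-2}}{d!}=1+\frac{2}{\mu^2}\big((\mu-3)(e^\mu-1)+3\mu\big).
\]
The series increases with $\mu$, and at $\mu=2.14$ it is less than one because $e^{2.14}>8.49$. So
\begin{equation}\label{eq:eta3}
\frac{\eta_*}{\bar\eta_*}\ge\frac{2.14}{K-1.5},\qquad\eta_*\ge\frac{2.14}{K+0.64}\qquad(\ell=3).
\end{equation}
Then $K\eta>4/3>2\lambda_q$, and~\eqref{eq:dp} is again positive.

We have $\Psi(1,\cdot,\cdot)=0$ and $Y(\eta_*)=0$. So $E_*(p_c)=0$, and Lemma~\ref{lem:pot}(c) gives
\begin{equation}\label{eq:slope}
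\frac{\diff E_*}{\diff\log(1/p)}=v(q):=\Big(1-\frac1q\Big)\frac{\eta\zeta}{1+(q-1)\bar\eta^k}\qquad\text{at }p=p_*(q).
\end{equation}
The function $v$ is increasing because $(q-1)^2\bar\eta^k<1$. This proves convexity, and it gives
\begin{equation}\label{eq:entpos}
E_*(p_*(q))\le v(q)\log\frac{p_c}{p_*(q)}<v(q)\log\frac1{p_*(q)}\qquad(q>1).
\end{equation}
Since $v(2)=\omega_e$, we get $g(\omega_e)=\omega_e\log(1/p_e)-E_*(p_e)>0$. So $\omega_e>\delta$.

(c) The derivative of the ratio has the sign of $\phi+p\,\partial_p\phi\cdot\log(1/p)$. This expression is positive at $p_*(q)$ by~\eqref{eq:entpos}. It increases with $p$, because $p\,\partial_p\phi$ does by~\eqref{eq:dphi}.
\end{proof}

For $\ell=3$ and large $k$, the value $q=2$ need not be admissible. The next lemma, proved in Appendix~\ref{app:three}, deals with this case.

\begin{lemma}\label{lem:three}
If $q=2$ is not admissible, then $E_*(p)>\delta\log(1/p)$ at $p=p_*(3/2)$.
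\end{lemma}

\section{Main Results}\label{sec:main}

\subsection{The typical error exponent}

\begin{theorem}[Error exponent]\label{thm:main}
Let $k>\ell\ge3$ and $p\in(0,1)$. Then $-\frac1n\log P_n(p)$ converges in probability to
\[
E(p):=\begin{cases}
-\displaystyle\max_{\delta\le\omega\le\omega_e}\{g(\omega)+\omega\log p\},&0<p\le p_e,\\[2mm]
\min\{E_*(p),\ \delta\log(1/p)\},&p_e<p<p_c,\\[1mm]
0,&p_c\le p<1.
\end{cases}
\]
\end{theorem}

The function $E_*$ is given in closed parametric form by~\eqref{eq:Psifix} with $\eta=\eta_*$.

\begin{remark}
Since $p^n\le P_n(p)\le1$, the convergence also holds in mean, which is how the typical exponent is defined in~\cite{MRa}. It also follows that no expurgation keeping a fixed positive fraction of the codes has an average exponent larger than $E(p)$, and that $E(p)$ is attained after removing a vanishing fraction of them.
\end{remark}

\subsection{Fractional moments of the list size}
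The middle case of Theorem~\ref{thm:main} is deduced from the asymptotics of
\[
F_n(q,p):=\bE_p\big[q^{\nu(\xi)};\ \nu(\xi)\ge1\big].
\]

\begin{theorem}[Fractional moments]\label{thm:mom}
Let $q$ be admissible and $p\in[p_*(q),1)$. Then, in probability,
\[
\frac1n\log F_n(q,p)\longrightarrow\max\{\phi(q,p),\ \delta\log p\}.
\]
\end{theorem}

Up to the base of the logarithm, $\phi(2^x,p)$ is the cavity potential $\psi(x,1)$ of~\cite{MRa}.

\subsection{Examples}
The numerical values below are rounded. They are not used in the proofs.

\subsubsection{The $(3,4)$ ensemble}
Here $\eta_*=\sqrt6/(1+\sqrt6)$, $p_c\approx0.7460$, $p_e\approx0.6069$ and $\delta\approx0.1122$. We find
\[
E_*(p_e)\approx0.042<0.056\approx\delta\log(1/p_e).
\]
By convexity, $E=E_*$ on all of $[p_e,p_c]$, as conjectured. Just below $p_e$ the maximum in Theorem~\ref{thm:main} is attained at an interior weight. For small $p$ it is attained at $\delta$.

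\subsubsection{The $(3,6)$ ensemble}
Here $\eta_*\approx0.4323$, $p_c\approx0.4882$, $p_e\approx0.3492$ and $\delta\approx0.0227$. Now
\[
E_*(p_e)\approx0.038>0.024\approx\delta\log(1/p_e),
\]
and the two curves cross at $p\approx0.38$. Between this point and $p_c$ we have $E=E_*$. Between $p_e$ and this point we have $E(p)=\delta\log(1/p)<E_*(p)$, so the conjectured formula fails there. In this range it is more likely that one codeword of minimum weight is erased.

\section{Interpolation and the Upper Bound}\label{sec:upper}
Let $N_j(\xi)$ be the number of codewords of weight $j$ supported in $\xi$. Since $\sum_{j\ge1}N_j=2^\nu-1$, we have
\begin{equation}\label{eq:FN}
F_n(q,p)\le2\sum_{j\ge1}\bE_p\big[N_j(\xi)(q/2)^{\nu(\xi)}\big].
\end{equation}
In this section we bound the mean of each term.

\subsection{A bound at fixed weight}
The first lemma compares random sums of $\ell$ vectors with the vectors themselves. For a set $U$ of indices we write $e_U=\spn(e_s:s\in U)$.

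\begin{lemma}[Interpolation]\label{lem:interp}
Let $Q\in(0,1]$, $\tau>0$, $p\in(0,1)$ and $z=\tau/(Q+\tau)$. Suppose that $\beta:=1-\bar Qp^{1-\gamma}z^\gamma>0$, and put $\Gamma=\bar z^{\,\ell}\beta^{-(\ell-1)}$.

Let $(e_s)_{s\in I}$ be a family of $\ell N$ vectors in a finite-dimensional vector space, and let $L$ be a subspace. Split $I$ uniformly at random into $N$ ordered groups of size $\ell$, and let $H_i$ be the sum of the vectors in group $i$. Let $\xi$ contain each $i\le N$ independently with probability $p$. Then
\[
\E\,\bE_p\,Q^{|\xi|-\dim(L+\spn(H_i:i\in\xi))}\le(N+1)^C\,\Gamma^N\sum_{U\subset I}\tau^{|U|}Q^{-\dim(L+e_U)},
\]
where $C$ depends only on $\ell,Q,\tau,p$.
\end{lemma}

\begin{prop}\label{prop:weight}
Fix $q\in(1,2]$ and $p,\eta\in(0,1)$ with $\Omega=\Omega(q,p,\eta)<1$. There is a constant $C$ such that for all $n$ and $j$,
\[
\E\,\bE_p\big[N_j(\xi)(q/2)^{\nu(\xi)}\big]\le(n+1)^C\exp\Big\{n\Psi(q,p,\eta)+(\ell-1)n\KL\big(\tfrac jn\big\|\Omega\big)\Big\}.
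\]
\end{prop}

\begin{prop}[Upper bound]\label{prop:upper}
Let $q$ be admissible, $p\in[p_*(q),1)$ and $\eps>0$. Then w.h.p.
\[
\frac1n\log P_n(p)\le\frac1n\log F_n(q,p)\le\max\{\phi(q,p),\ \delta\log p\}+\eps.
\]
\end{prop}

\subsection{Proofs}

\begin{proof}[Proof of Lemma~\ref{lem:interp}]
For $Q=1$ the claim holds with equality and $C=0$. Let $Q<1$. Let $I_i$ be the set of indices outside the first $i$ groups. Put $\xi_i=\xi\cap\{1,\dots,i\}$, $L_i=L+\spn(H_a:a\in\xi_i)$ and
\[
\mathcal Z_i:=\E\,\bE_p\sum_{U\subset I_i}\tau^{|U|}Q^{|\xi_i|-\dim(L_i+e_U)}.
\]
We have to show that $\mathcal Z_N\le(N+1)^C\Gamma^N\mathcal Z_0$. It is enough to prove
\begin{equation}\label{eq:step}
\mathcal Z_{i+1}/\mathcal Z_i\le\Gamma+O(1/r),\qquad r:=|I_i|=\ell(N-i).
\end{equation}

The summands of $\mathcal Z_i$ define a tilted probability measure on the first $i$ groups, $\xi_i$ and $U$. Write $\langle\cdot\rangle$ for its expectation, and let
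\[
u=\frac{|U|}{r},\qquad y=\frac1r\big|\{s\in I_i\setminus U:\ e_s\in L_i+e_U\}\big|.
\]
A set $U$ contributes to $\mathcal Z_{i+1}$ only if the next group avoids it. In that case its weight is multiplied by $Q$ if $i+1\in\xi$ and $H_{i+1}\in L_i+e_U$, and it is unchanged otherwise. The vector $H_{i+1}$ lies in $L_i+e_U$ whenever all its summands do. Therefore
\begin{equation}\label{eq:ratio}
\mathcal Z_{i+1}/\mathcal Z_i\le\big\langle\bar u^{\,\ell}-p\bar Qy^\ell\big\rangle+O(1/r).
\end{equation}

Adding an index $s$ to $U$ multiplies the weight by $\tau$ if $e_s\in L_i+e_U$, and by $\tau/Q$ otherwise. Counting the pairs $(U,s)$ in two ways gives, for every function $G$,
\[
\big\langle u\,G(u-1/r)\big\rangle=\frac\tau Q\big\langle(1-u-\bar Qy)\,G(u)\big\rangle.
\]
Let $y_0(u)=(1-u/z)/\bar Q$. For Lipschitz $G$ the identity says that
\[
\big\langle G(u)(y-y_0(u))\big\rangle=O(1/r).
\]
Let $y_+=\max(y_0,0)$ and take $G=\ell y_+^{\ell-1}$. Convexity gives $y^\ell\ge y_+^\ell+G(u)(y-y_0)$. So we may replace $y$ by $y_+(u)$ in~\eqref{eq:ratio}.

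It remains to check that $\bar u^{\,\ell}-p\bar Qy_+^\ell\le\Gamma$ for all $u\in[0,1]$. Since $1/\ell+1/\gamma=1$, H\"older's inequality gives
\[
\bar u\le\bar z+z\bar Qy_+=\Gamma^{1/\ell}\beta^{1/\gamma}+(p\bar Qy_+^\ell)^{1/\ell}(1-\beta)^{1/\gamma}\le(\Gamma+p\bar Qy_+^\ell)^{1/\ell}.
\]
This proves~\eqref{eq:step}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:weight}]
Put $Q=q/2$ and $\tau=\eta/(2\bar\eta)$, so that $\tau/(Q+\tau)=z_q(\eta)=z$. Let
\[
M_0=\bar z^{-\gamma}\big(1-\bar Qp^{1-\gamma}z^\gamma\big),\qquad M_1=\bar z^{-\gamma}Qp^{1-\gamma}z^\gamma.
\]
Then $M_1/(M_0+M_1)=\Omega<1$. So $M_0>0$, and Lemma~\ref{lem:interp} applies with $\Gamma=M_0^{-(\ell-1)}$. We also have $pQ\tau^{-\ell}=M_1^{-(\ell-1)}$.

For a check socket $s$, let $e_s\in\F_2^m$ be the unit vector of its check. Fix a word $c$ of weight $j$. The set $V$ of check sockets joined to $\supp c$ is uniform among the sets of size $\ell j$, and $c\in\mathcal C$ if and only if $V$ is even. The columns $H_i$ with $i\in\supp c$ lie in $e_V$. So if $\xi=\supp c\cup\xi'$ is a disjoint union, then
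\[
\nu(\xi)\ge j+|\xi'|-\dim\big(e_V+\spn(H_i:i\in\xi')\big).
\]
Given $V$, the other check sockets are split uniformly among the other $n-j$ bits. We apply Lemma~\ref{lem:interp} with $L=e_V$ and get
\[
\E\,\bE_p[N_jQ^\nu]\le(n+1)^C\frac{\binom nj}{\binom{\ell n}{\ell j}}\big(M_1^jM_0^{n-j}\big)^{-(\ell-1)}\sum_{U,V}\tau^{|U|+|V|}Q^{-\dim e_{U\cup V}}.
\]
Here we have extended the sum to all disjoint pairs $U,V$ with $V$ even.

The dimension of $e_{U\cup V}$ is the number of checks that meet $U\cup V$. So the sum factorizes over the checks and equals $W^m$, where
\[
W=1+\frac1Q\Big(\frac{(1+2\tau)^k+1}{2}-1\Big)=\frac{D}{q\bar\eta^k}.
\]
The ratio of binomial coefficients is at most $(\ell n+1)e^{-(\ell-1)nh(j/n)}$. Finally, the identity $\bar z/\bar\eta=1+(q-1)z$ gives
\[
\frac{\ell}{k}\log W-(\ell-1)\log(M_0+M_1)=\Psi(q,p,\eta).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:upper}]
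By~\eqref{eq:dist}, \eqref{eq:FN}, Markov's inequality and compactness, it is enough to show that
\begin{equation}\label{eq:goal}
\limsup_{n\to\infty}\frac1n\log\E\,\bE_p\big[N_j(q/2)^\nu\big]\le\max\{\phi(q,p),\ \delta\log p\}
\end{equation}
whenever $j/n\to\omega\in[\delta,1]$.

For $q'\in[q,2]$ we have $p_{q'}(\eta_*)\le p$ and $\min p_{q'}<p$, by Lemma~\ref{lem:curve}(b) and the admissibility of $q$. So the equation $p_{q'}(\eta)=p$ has two solutions. The smaller one, $\eta_-(q')$, is smooth in $q'$ and at most $\eta_*$. By Lemma~\ref{lem:pot}(b),
\begin{equation}\label{eq:leg}
\Psi(q,p,\eta)\le\phi(q,p)\qquad\text{for }\eta_-(q)\le\eta\le1.
\end{equation}
Let $\omega_-=\omega_2(\eta_-(2))$.

\proofstep{Weights $\delta\le\omega\le\omega_-$}
By Lemma~\ref{lem:pot}(d), $g(\omega)+\omega\log p$ decreases on $(0,\omega_-]$. So~\eqref{eq:EA} bounds the left side of~\eqref{eq:goal} by $g(\delta)+\delta\log p=\delta\log p$.

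\proofstep{Weights $\omega_-\le\omega\le1/2$}
Consider the following path of pairs $(q',\eta)$. It first follows $(q',\eta_-(q'))$ as $q'$ decreases from $2$ to $q$. It then follows $(q,\eta)$ as $\eta$ increases from $\eta_-(q)$ to $1$.

On the first part, the derivative of $\Psi(q',p,\eta_-(q'))$ in $q'$ has the sign of $Y(\eta_-(q'))\le0$. Together with~\eqref{eq:leg}, this shows that $\Psi(q',p,\eta)\le\phi(q,p)$ along the whole path.

The function $\Omega(q',p,\eta)$ starts at $\omega_-$ and ends at $\frac q2(p^{\gamma-1}+q-1)^{-1}>\frac12$. So it equals $\omega$ at some point of the path with $\eta<1$. We apply Proposition~\ref{prop:weight} at this point and use $(q/2)^\nu\le(q'/2)^\nu$.

\proofstep{Weights $\omega>1/2$}
Let $Q=q/2$. Since $\nu(\xi)\ge|\xi|-m$, the mean in~\eqref{eq:goal} is at most $\E A_j\cdot Q^{-m}(pQ)^j(\bar p+pQ)^{n-j}$. Its exponential rate is at most
\[
R\log2-\frac{\ell}{k}\log Q+\frac12\log\big(pQ(\bar p+pQ)\big)\le\log\big(1+(q-1)p\big)-\frac{\ell}{k}\log q.
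\]
The right side is at most $\Psi(q,p,\eta)$ for the $\eta$ with $z_q(\eta)=p$. This $\eta$ exceeds $\eta_+$, because $z_q(\eta_+)<p$. So~\eqref{eq:leg} applies.
\end{proof}

\section{Estimates for the Lower Bound}\label{sec:est}
We first bound the growth of $F_n(q,p)$ in $p$. We then count the codewords of a given weight in a typical code. Finally we show that, at low noise, an erased codeword is accompanied by few others.

\subsection{Comparison with the tree}

\begin{lemma}\label{lem:tree}
Let $q$ be admissible and $\eps>0$. There is a constant $C$ such that w.h.p., for all $s\in[p_*(q),1)$,
\[
\frac1n\,\partial_s\log F_n(q,s)\le\partial_s\phi(q,s)+\eps+C\,\frac{P_n(s)}{F_n(q,s)}.
\]
\end{lemma}

\begin{proof}
Let $\mu$ be the probability measure with density $q^\nu\mathbf 1\{\nu\ge1\}/F_n$ with respect to $\bP_s$. Let $S(\xi)$ be the union of the supports of the codewords supported in $\xi$. Removing a bit from $\xi$ lowers $\nu$ by one if the bit lies in $S(\xi)$, and leaves $\nu$ unchanged otherwise. So Russo's formula gives
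\begin{equation}\label{eq:russo}
s\,\partial_s\log F_n\le\Big(1-\frac1q\Big)\sum_{i=1}^n\mu(i\in S(\xi))+n\frac{P_n}{F_n}.
\end{equation}

Fix an integer $r\ge1$. W.h.p., for all but $o(n)$ bits $i$ the ball of radius $2r$ around $i$ is a tree. Fix such a bit. Let $B$ and $A$ be the sets of bits and of checks in its ball. For $\xi'\subset B$, let $\nu_B(\xi')$ be the nullity of the $A\times\xi'$ submatrix of $H$. Let $\mu_B$ be the law on subsets of $B$ with density proportional to $q^{\nu_B}$ with respect to $\bP_s$. Let $\mathcal E$ be the increasing event that some vector in the kernel of this submatrix is nonzero at $i$.

If $\nu(\xi\setminus B)=0$, then $\nu(\xi)\le|B|$. So this event has $\mu$-probability at most $q^{|B|}P_n/F_n$.

Now condition $\mu$ on a value of $\xi\setminus B$ with $\nu(\xi\setminus B)\ge1$. Given all other bits, the odds that $x\in B$ is erased are $qs/\bar s$ if $H_x$ lies in the span of the other erased columns, and $s/\bar s$ if not. The same rule holds under $\mu_B$, with the columns restricted to the rows $A$. Columns outside $B$ vanish on $A$. So a linear dependence persists when we restrict to $A$ and erase more bits of $B$. By Holley's criterion~\cite[Theorem~4.8]{GHM}, $\mu_B$ stochastically dominates the conditional law of $\xi\cap B$. Since $i\in S(\xi)$ implies $\xi\cap B\in\mathcal E$, we obtain
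\begin{equation}\label{eq:holley}
\mu(i\in S(\xi))\le\mu_B(\mathcal E)+q^{|B|}P_n/F_n.
\end{equation}

We compute $\mu_B(\mathcal E)$ by recursion. Call a bit \emph{free} if some vector in the kernel of its own subtree is nonzero at that bit. Call a check \emph{active} if it has a free child. Consider a bit $x$ with $d$ child checks. It is free if and only if it is erased and all $d$ checks are active. The nullity of its subtree is the sum of the nullities for its grandchildren, minus the number of active child checks, plus $\mathbf 1\{x\text{ is free}\}$. Suppose that each grandchild is free with probability $\eta$ under the tilted measure of its own subtree. Then $x$ is free with probability
\[
\frac{qs\tilde z^d}{1+(q-1)s\tilde z^d},\qquad\tilde z=z_q(\zeta(\eta)).
\]
For $d=\ell-1$ this is the increasing map $\eta\mapsto\eta'$ given by $z_q(\eta')=s\,z_q(\zeta(\eta))^{\ell-1}$. The value at the leaves is the image of $\eta=1$. So the iterates decrease to the largest fixed point, which is $\eta_+(q,s)$.

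Taking $d=\ell$ at the root and using~\eqref{eq:id}, we see that $\mu_B(\mathcal E)$ decreases to $2\omega_q(\eta_+)$ as $r\to\infty$. By Dini's theorem the convergence is uniform in $s\in[p_*(q),1]$. The lemma now follows from~\eqref{eq:russo}, \eqref{eq:holley} and~\eqref{eq:dphi}.
\end{proof}

\subsection{The number of codewords of a given weight}
In the rest of this section we fix $\eta\in(0,1)$ and put
\[
\omega=\omega_2(\eta),\qquad z=z_2(\eta),\qquad j=2\lfloor\omega n/2\rfloor.
\]
Let $\varpi$ be the law on vectors $X\in\F_2^k$ of even weight given by $\varpi(X)=z^{|X|}/f(z)$. Each coordinate has mean $\omega$. A uniform even set of $\ell j$ sockets is obtained by drawing independent patterns from $\varpi$ at the checks and conditioning on the total size. By the local limit theorem, this conditioning has probability of order $n^{-1/2}$. In particular $\E A_j=e^{ng(\omega)+o(n)}$.

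Let $\P^*$ be the law of the graph conditioned on $c\in\mathcal C$, for a fixed word $c$ of weight $j$. Colour each bit, and its edges, by its value in $c$. Under $\P^*$ the empirical law of the colour patterns at the checks tends to $\varpi$. Given the patterns, the sockets of each colour are matched uniformly.

\begin{prop}\label{prop:spec}
If $\omega>\delta$, then $A_j/\E A_j$ converges in law to an almost surely positive random variable. In particular, $d_{\min}\le\omega n$ w.h.p.
\end{prop}

\begin{proof}
We use the following form of small subgraph conditioning~\cite[Theorem~1]{Janson}. Suppose that integer variables $X_1,X_2,\dots$ converge jointly to independent Poisson variables with means $a_i$ under $\P$, and with means $a_i(1+d_i)>0$ under the law biased by $A_j$. Suppose also that
\begin{equation}\label{eq:ssc}
\E A_j^2/(\E A_j)^2\longrightarrow\exp\Big(\sum_ia_id_i^2\Big)<\infty.
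\end{equation}
Then the conclusion holds.

\proofstep{Short cycles}
Let $X_i$ be the number of cycles with $i$ bits and $i$ checks, for $i\ge1$. For these counts the biased law agrees with $\P^*$. Let $T$ be the $2\times2$ transition matrix from one coordinate to another under $\varpi$. Its eigenvalues are $1$ and the correlation coefficient of the two coordinates, which is
\[
r=\frac{\bar\eta^{K-1}(1-\bar\eta^2)}{1-\bar\eta^{2K}}\in\Big(0,\frac1K\Big].
\]
Let $n_b$ be the number of edges of colour $b$. There are $(\ell-1)n_b$ ordered pairs of sockets of colour $b$ at a common bit. There are $(1+o(1))Kn_bT(b,b')$ ordered pairs of sockets of colours $(b,b')$ at a common check. A given edge of colour $b$ is present with probability $1/n_b$. The usual computation of factorial moments then gives independent Poisson limits under $\P^*$, with means $((\ell-1)K)^i\operatorname{tr}(T^i)/(2i)$. Under $\P$ the same holds without the trace. Thus
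\[
a_i=\frac{((\ell-1)K)^i}{2i},\qquad d_i=r^i,\qquad\exp\Big(\sum_ia_id_i^2\Big)=\big(1-(\ell-1)Kr^2\big)^{-1/2}.
\]
The last quantity is finite because $\ell-1<K$.

\proofstep{Second moment}
Let $O_1$ be the size of the intersection of two independent uniform sets of $j$ bits. Define $O_2$ in the same way for sets of $\ell j$ check sockets, and $O_3$ for even sets of $\ell j$ check sockets. Then
\begin{equation}\label{eq:second}
\frac{\E A_j^2}{(\E A_j)^2}=\sum_i\Pr(O_1=i)\,\frac{\Pr(O_3=\ell i)}{\Pr(O_2=\ell i)}.
\end{equation}
Let $\mu_b$ be the law on $\F_2^2$ with both marginal means $\omega$ and $\mu_b(11)=b$. Let $\mathcal H$ denote Shannon entropy, and define
\begin{equation}\label{eq:G}
\begin{aligned}
\Sigma(b)&:=\inf_\alpha\Big\{\log\alpha^{*k}(00)-k\sum_x\mu_b(x)\log\alpha(x)\Big\},\\
G(b)&:=\frac{\ell}{k}\Sigma(b)-(\ell-1)\mathcal H(\mu_b).
\end{aligned}
\end{equation}
Here $\alpha$ runs over the positive probability vectors on $\F_2^2$, and $*$ is convolution.

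By Stirling's formula and Chernoff's bound, the term $i=bn$ of~\eqref{eq:second} is at most $\exp\{n(G(b)-2g(\omega))+O(\log n)\}$, where $\omega$ is read as $j/n$. The function $G$ is upper semicontinuous in $(\omega,b)$. Lemma~\ref{lem:overlap} in Appendix~\ref{app:overlap} shows that $G(b)<2g(\omega)$ for $b\ne\omega^2$. So only a neighbourhood of $\omega^2$ contributes.

In this neighbourhood we apply the local limit theorem, uniformly over small exponential tilts, to sums of independent copies of $(|X|/2,|X'|/2,\sum_aX_aX'_a)$, where $(X,X')\sim\varpi\otimes\varpi$. The values of this vector generate $\mathbb Z^3$. The terms of~\eqref{eq:second} are then asymptotic to $n^{-1/2}e^{n(G(b)-2g(\omega))}$ times a continuous function of $b$. By Laplace's method we may replace the three laws by their Gaussian approximations, provided the resulting integral converges.

Let $\sigma^2=(\omega\bar\omega)^2$ and $\Lambda=1+Kr^2$. The variances of $O_1$ and $O_2$ are asymptotic to $n\sigma^2$ and $\ell n\sigma^2$. The variable $\sum_a(X_a-\omega)(X_a'-\omega)$ is uncorrelated with $|X|$ and $|X'|$, and its variance is $k\sigma^2\Lambda$. So the Gaussian approximation of $O_3$ has variance $\ell n\sigma^2\Lambda$. Hence~\eqref{eq:second} converges to
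\[
\frac1{\sqrt{2\pi\Lambda}}\int_{\mathbb R}\exp\Big\{-\frac{t^2}{2}\Big(1-\ell+\frac{\ell}{\Lambda}\Big)\Big\}\diff t=\big(1-(\ell-1)Kr^2\big)^{-1/2}.
\]
This is~\eqref{eq:ssc}.
\end{proof}

\subsection{Ranks and matchings}
For a set $S$ of bits, let $\partial S$ be the set of adjacent checks. Define
\[
\df(\xi):=\max_{S\subset\xi}\big(|S|-|\partial S|\big).
\]
By Hall's theorem, this is the number of bits of $\xi$ left uncovered by a maximum matching of $\xi$ into the checks. The next lemma uses a deterministic form of the pinning argument of~\cite{CEGHR}.

\begin{lemma}\label{lem:rank}
For every $\eps>0$,
\[
\lim_{n\to\infty}\frac1n\log\P\big(\exists\,\xi:\ \nu(\xi)\ge\df(\xi)+\eps n\big)=-\infty.
\]
\end{lemma}

\begin{proof}
Fix $a>0$ and suppose that $\xi$ is as in the event. View the coordinates as linear forms on the space of codewords supported in $\xi$. If more than $an$ bits share one nonzero form, remove one of these bits from $\xi$. Then $\nu$ drops by one, and $S(\xi)$ loses more than $an$ bits. So the procedure stops after at most $1/a$ steps. Let $S$ be the final value of $S(\xi)$. Then $\nu(S)\ge\nu(\xi)-1/a$, and the space $\mathcal V$ of codewords supported in $S$ has the following property:
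\begin{equation}\label{eq:forms}
\text{each linear form on $\mathcal V$ equals at most $an$ of the coordinates $i\in S$.}
\end{equation}

Let $b=\lceil\eps n/2\rceil$. For large $n$ the $\partial S\times S$ submatrix of $H$ has rank $|S|-\nu(S)\le|\partial S|-b$. So there is a set $T\subset\partial S$ of $b$ checks whose removal does not change its kernel $\mathcal V$. Let $J$ be the set of sockets of $T$ that are joined to $S$. It meets every check of $T$, so it determines $T$.

There are at most $2^{(\ell+1)n}$ pairs $(S,J)$. Fix one, and mark one socket of $J$ in each check of $T$. Expose all edges except those at the $b$ marked sockets. Assume that the exposed edges are consistent with $(S,J)$. They determine the kernel $\mathcal V$ of the checks outside $T$ on $S$, and we may assume~\eqref{eq:forms}. Each check of $T$ must vanish on $\mathcal V$. This prescribes the linear form of the bit joined to its marked socket, which leaves at most $\ell an$ partners for that socket. The conditional probability is therefore at most
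\[
(\ell an)^b/b!\le(2e\ell a/\eps)^b.
\]
We take the union bound, let $n\to\infty$, and then let $a\to0$.
\end{proof}

\begin{prop}\label{prop:planted}
Suppose that $\eta\le\eta_*$ is the largest solution of $p_2(\eta)=p$. Draw the graph from $\P^*$, and draw $\xi$ from $\bP_p$ conditioned on $\xi\supset\supp c$. Then $\nu(\xi)/n\to0$ in probability.
\end{prop}

\begin{proof}
The event $\{c\in\mathcal C\}$ has probability $e^{-O(n)}$. So by Lemma~\ref{lem:rank} it is enough to show that $\df(\xi)=o(n)$.

Consider the graph formed by the erased bits and their checks. A round of \emph{peeling} removes every bit that is the only neighbour of some check, and then removes the isolated checks. Peeling does not change $\df$.

\proofstep{The local limit}
The coloured graph with its erasures converges locally, in probability, to the $(\ell,k)$-regular tree with the following marks. The root bit has colour $1$ with probability $\omega$. Each check draws its pattern from $\varpi$, given the colour of its parent. Bits of colour $1$ are erased, and bits of colour $0$ are erased independently with probability $p$.

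Call a bit \emph{open} if it is erased and each of its child checks has an open child. We take the largest set of bits with this property. The root survives all rounds of peeling if and only if it is open. In that case its component is obtained by passing repeatedly to open children.

All bits of colour $1$ are open. Let $f_K(z)=\frac12((1+z)^K+(1-z)^K)$. A non-root bit of colour $0$ is open with probability $x$, where $x$ is the largest solution in $[0,1]$ of
\[
x=p\Big(1-\frac{\bar x^K}{f_K(z)}\Big)^{\ell-1}.
\]
If $x=z_2(\eta')$, then $1-\bar x^K/f_K(x)=z_2(\zeta(\eta'))$. So $x=z$ is a solution. For $x>z$ we have $f_K(z)<f_K(x)$ and $p<p_2(\eta')$, so the right side is less than $x$. Thus $x=z$.

Now consider a check and a nonempty set of $d$ of its children. Summing over the $2^{d-1}$ allowed colourings, we find that this set is the set of open children with probability proportional to $(2z)^d\bar z^{K-d}$. This holds for both colours of the parent, and $2z/(1+z)=\eta$. Therefore, once the colours are forgotten, the component of a surviving root is the unimodular Galton--Watson tree in which bits have degree $\ell$ and checks have degree law $\pi^\eta$. The root survives with probability at least $\omega$. So if the number of rounds tends to infinity slowly enough, the peeled graph converges locally in probability to this tree.

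\proofstep{The matching number}
We apply the theorem of Bordenave, Lelarge and Salez~\cite[Theorem~3]{BLS}. Let $\psi$ be the generating function of the check degrees. For bipartite graphs converging to such a tree, the fraction of bits left uncovered by a maximum matching tends to $\max_{0\le t\le1}M(t)$, where
\[
M(t)=\Big(1-\frac{\psi'(1-t)}{\psi'(1)}\Big)^\ell-\frac{\ell}{\psi'(1)}\big(1-\psi(1-t)-t\psi'(1-t)\big).
\]
Let $B(x)=1-\bar x^k-kx\bar x^K$, so that $B'(x)=kx\zeta'(x)$. For the law $\pi^\eta$,
\[
M(t)=\Big(\frac{\zeta(\eta t)}{\zeta(\eta)}\Big)^\ell-\frac{\ell B(\eta t)}{k\eta\zeta(\eta)}.
\]
At an interior critical point, and also at $t=1$, we have $(\zeta(\eta t)/\zeta(\eta))^{\ell-1}=t$. There $M(t)=Y(\eta t)/(\eta\zeta(\eta))\le0$, because $\eta t\le\eta_*$. Since $M(0)=0$, the maximum is zero.
\end{proof}

\section{Proofs of the Main Theorems}\label{sec:proofs}
An error occurs if the support of a nonzero codeword is erased. So Proposition~\ref{prop:spec} gives, for all $p\in(0,1)$, $q\ge1$ and $\eps>0$,
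\begin{equation}\label{eq:dlow}
F_n(q,p)\ge P_n(p)\ge p^{d_{\min}}\ge p^{(\delta+\eps)n}\qquad\text{w.h.p.}
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:mom}]
The upper bound is Proposition~\ref{prop:upper}. By~\eqref{eq:dlow} we may assume for the lower bound that $\phi(q,p)>\delta\log p$. We have $F_n(q,p)\ge(p/p')^nF_n(q,p')$ for $p'>p$, and $\phi$ is continuous. So we may also assume that $p>p_*(q)$.

Choose $q'\in(1,q)$ with $p_*(q')<p$. For $s\in[p,1]$ we have $\phi(q',s)<\phi(q,s)$ by~\eqref{eq:dphi}. We also have $\delta\log s<\phi(q,s)$, by Lemma~\ref{lem:curve}(c) and $\phi(q,1)>0$. So there is $\theta>0$ such that
\[
\max\{\phi(q',s),\ \delta\log s\}\le\phi(q,s)-3\theta\qquad\text{for all }s\in[p,1].
\]
We apply Proposition~\ref{prop:upper} with $q'$ on a fine finite grid of values of $s$. Since $P_n$ is increasing, w.h.p.
\begin{equation}\label{eq:gap}
P_n(s)\le e^{n(\phi(q,s)-2\theta)}\qquad\text{for all }s\in[p,1].
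\end{equation}

Let $0<\eps<\theta/2$ and $\Delta(s)=\phi(q,s)-\frac1n\log F_n(q,s)$. The code has dimension at least $Rn$, so $\Delta(1)\le0$. By Lemma~\ref{lem:tree} and~\eqref{eq:gap}, w.h.p.\ we have
\[
-\Delta'(s)\le\eps+Ce^{-\theta n}\le2\eps
\]
at every $s\in[p,1)$ with $\Delta(s)\le\theta$. So $\Delta$ cannot reach $\theta$ as $s$ decreases from $1$ to $p$, and $\Delta(p)\le2\eps$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
\leavevmode
\proofstep{(The cavity regime)}
Let $p=p_*(q)$ with $q<2$ admissible, so that $\phi(q,p)=-E_*(p)$. The upper bound on $P_n(p)$ is Proposition~\ref{prop:upper}. If $\delta\log(1/p)\le E_*(p)$, the lower bound is~\eqref{eq:dlow}.

Otherwise $\phi(q,p)>\delta\log p$. Take an admissible $q'>q$ and put $a=1-\log q/\log q'$. H\"older's inequality gives
\[
F_n(q,p)\le P_n(p)^aF_n(q',p)^{1-a}.
\]
We have $\phi(q',p)\ge\phi(q,p)$ by~\eqref{eq:dphi}. So Theorem~\ref{thm:mom} shows that, for every $\eps>0$, w.h.p.
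\[
\frac1n\log P_n(p)\ge\phi(q,p)-\frac{1-a}{a}\big(\phi(q',p)-\phi(q,p)\big)-\eps.
\]
As $q'\downarrow q$ we have $\eta_+(q',p)\to\eta_*$. Since $Y(\eta_*)=0$, formula~\eqref{eq:dphi} gives $\phi(q',p)-\phi(q,p)=o(a)$. This proves the theorem at $p$.

Since $P_n$ is increasing and $E_*(p_c)=0$, letting $q\downarrow1$ also settles the case $p\ge p_c$.

\proofstep{(Low noise, when $q=2$ is admissible)}
The first step has covered all $p>p_e$. Let $p\le p_e$. The function $p_2$ is increasing on $[\eta_*,1]$. So by Lemma~\ref{lem:pot}(d), the maximum of $g(\omega)+\omega\log p$ over $[\delta,1]$ is attained in $[\delta,\omega_e]$. The upper bound now follows from $P_n(p)\le\sum_{j\ge1}A_jp^j$, together with~\eqref{eq:EA}, \eqref{eq:dist} and Markov's inequality.

If the maximum is attained at $\delta$, the lower bound is~\eqref{eq:dlow}. Otherwise it is attained at some $\omega=\omega_2(\eta)>\delta$ with $\eta\le\eta_*$. The derivative of $g(\omega)+\omega\log p$ is $\log(p/p_2(\eta))$. So by Lemma~\ref{lem:pot}(a), $\eta$ is the largest solution of $p_2(\eta)=p$.

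Let $j=2\lfloor\omega n/2\rfloor$ and $\eps>0$. Call a codeword $c$ of weight $j$ \emph{good} if
\[
\bP_p\big(\nu(\xi)\le\eps n\ \big|\ \xi\supset\supp c\big)\ge1/2.
\]
By Proposition~\ref{prop:planted}, the mean number of codewords of weight $j$ that are not good is $o(\E A_j)$. By Proposition~\ref{prop:spec}, w.h.p.\ there are then at least $e^{n(g(\omega)-\eps)}$ good codewords. Since $N_j\le2^\nu\mathbf 1\{\nu\ge1\}$, we obtain
\[
P_n(p)\ge\bE_p\big[N_j2^{-\nu}\big]\ge e^{n(g(\omega)-\eps)}\,p^j\,2^{-\eps n-1}.
\]
This is the required lower bound.

\proofstep{(Low noise, when $q=2$ is not admissible)}
Let $p'=p_*(3/2)$. By Lemma~\ref{lem:curve}(a) the first step has covered all $p\ge p'$, and by Lemma~\ref{lem:three} the exponent at $p'$ is $\delta\log(1/p')$. For an increasing event $\mathcal A$, the ratio $\log\bP_p(\mathcal A)/\log p$ is non-increasing in $p$, see~\cite[Theorem~2.38]{Grimmett}. Together with~\eqref{eq:dlow}, this shows that the exponent is $\delta\log(1/p)$ for all $p\le p'$.

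It remains to check that this value equals $E(p)$. By Lemma~\ref{lem:curve}(b), the ratio $E_*(p)/\log(1/p)$ increases as $p$ decreases. So $E_*(p)>\delta\log(1/p)$ on $[p_e,p']$. Now let $p\le p_e$. In the present case $p_2$ decreases on $(0,\eta_*]$, so $g$ is convex on $[\delta,\omega_e]$. At the right endpoint, since $\omega_e>\delta$,
\[
g(\omega_e)+\omega_e\log p=-E_*(p_e)-\omega_e\log(p_e/p)\le\delta\log p.
\]
So the maximum that defines $E(p)$ is attained at $\delta$.
\end{proof}

\appendix

\section{The overlap of two codewords}\label{app:overlap}

\begin{lemma}\label{lem:overlap}
Let $\omega\in(\delta,1/2)$. The function $G$ of~\eqref{eq:G} satisfies
\[
G(b)<G(\omega^2)=2g(\omega)\qquad\text{for all }b\in[0,\omega]\setminus\{\omega^2\}.
\]
\end{lemma}

\begin{proof}
\leavevmode
\proofstep{Step 1: the derivative}
Consider the count vectors $(n_x)_{x\in\F_2^2}$ of the $k$-tuples in $\F_2^2$ with sum zero. For even $k$ their convex hull is the whole simplex. For odd $k$ it is cut out by the inequalities $n_{00}+n_x\ge1$, $x\ne00$. Indeed, the vertices of that polytope are $(k,0,0,0)$, $(1,k-1,0,0)$ and $(0,k-2,1,1)$, up to permuting the last three entries.

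So $\Sigma$ is finite exactly on $[b_0,\omega]$, where $b_0=0$ for even $k$ and $b_0=\max(0,\omega-\frac{K}{2k})$ for odd $k$. On this interval it is concave and upper semicontinuous, hence continuous. For $b_0<b<\omega$ the point $k\mu_b$ is interior to the hull. By the theory of exponential families, the infimum is then attained at a unique $\alpha$. It depends smoothly on $b$ and has $\alpha(01)=\alpha(10)$. Moreover $\Sigma''<0$, and $\mu_b$ is proportional to $\alpha\cdot\alpha^{*K}$. At $b=\omega^2$ the minimizer is a product measure. Hence
\[
G(\omega^2)=2g(\omega)>g(\omega)=G(\omega).
\]

The nontrivial Fourier coefficients of $\alpha$ are $u,u,w$, where $u=\alpha(00)-\alpha(11)$ and $w=1-4\alpha(01)$. They satisfy $|w|<1$ and $2|u|<1+w$. The cross ratio $\alpha(00)\alpha(11)/\alpha(01)^2$ and the cross ratio of $\alpha^{*K}$ are
\[
\theta=\frac{(1+w)^2-4u^2}{(1-w)^2},\qquad\tilde\theta=\frac{(1+w^K)^2-4u^{2K}}{(1-w^K)^2}.
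\]
We have $\Sigma'=-k\log\theta$. So $\diff\theta/\diff b>0$, and $\theta=1$ exactly at $b=\omega^2$. The cross ratio of $\mu_b$ is $\theta\tilde\theta$, which gives
\begin{equation}\label{eq:dG}
G'(b)=(\ell-1)\log\tilde\theta-\log\theta.
\end{equation}
The Fourier coefficients of $\mu_b$ are
\begin{equation}\label{eq:marg}
1-2\omega=\frac{u\big(1+w^K+u^{K-1}(1+w)\big)}{1+2u^k+w^k},\qquad 1-4\mu_b(01)=\frac{w+w^K+2u^k}{1+2u^k+w^k}.
\end{equation}
The factor multiplying $u$ in the first formula is positive. This is clear for odd $K$. For even $K$ it follows from $|u|^{K-1}(1+w)<2(\frac{1+w}2)^K\le1+w^K$. So $u>0$.

\proofstep{Step 2: small overlaps}
We claim that at each $b\in(b_0,\omega^2)$, either $G'(b)>0$ or $G(b)\le g(\omega)$. This proves the lemma for $b<\omega^2$. Indeed, if $G(b)\ge2g(\omega)$, then $G$ would increase strictly on all of $[b,\omega^2]$, which is impossible.

Here $\theta<1$, that is, $w<u^2$. Suppose first that $w\ge0$. Then
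\[
\frac{u^{2K}-w^K}{u^2-w}\le K\Big(\frac{1+w}{2}\Big)^{2K-2},\qquad\frac{1-w^K}{1-w}\ge K\Big(\frac{1+w}{2}\Big)^{K-1}.
\]
So $1-\tilde\theta\le(1-\theta)/K$. Since $\ell-1<K$, Bernoulli's inequality gives $\tilde\theta^{\ell-1}>\theta$, and $G'>0$.

Suppose next that $w<0$, so that $u<1/2$. Put $t=4u^2/(1+w)^2$ and $\tilde t=4u^{2K}/(1+w^K)^2$. Then $\tilde t\le4^{1-K}t$, hence $(1-\tilde t)^{\ell-1}\ge1-t$. By~\eqref{eq:dG},
\[
\frac12G'(b)\ge(\ell-1)\log\frac{1+w^K}{1-w^K}-\log\frac{1+w}{1-w}.
\]
This is positive if $K$ is even. If $K$ is odd, it equals $-\log p_2(1+w)$, which is positive when $1+w>\eta_0$.

There remains the case where $k$ is even and $1+w\le\eta_0$. We have $4u^k\le\frac14(1+w)(1+w^K)$. So~\eqref{eq:marg} and Lemma~\ref{lem:pot}(d) give
\begin{equation}\label{eq:odds}
\frac{\mu_b(00)+\mu_b(11)}{\mu_b(01)}=2\,\frac{(1+w)(1+w^K)+4u^k}{(1-w)(1-w^K)}\le\frac52\cdot\frac{\omega_0}{\bar\omega_0}.
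\end{equation}
We compare the right side with $\delta/\bar\delta$. Write $\logit x=\log(x/\bar x)$. By Lemma~\ref{lem:pot}, the derivative of $g'$ with respect to $\logit x$ on $(0,1/2)$ is $((\ell-1)\lambda_2-1)/(1+\lambda_2)$. It is decreasing, and its value $\beta$ at $\omega_0$ is positive. So $g'(x)\le\beta(\logit x-\logit\omega_0)$. Integrating over $(0,\delta)$, we get
\[
0\le\delta\logit\delta+\log\bar\delta-\delta\logit\omega_0,\qquad\text{hence}\qquad\frac{\delta}{\bar\delta}\ge e\,\frac{\omega_0}{\bar\omega_0}.
\]
With~\eqref{eq:odds}, this shows that $\mu_b(11)/\omega$ and $\mu_b(00)/\bar\omega$ are both less than $\delta$.

The expression in the infimum~\eqref{eq:G} does not change when $\alpha$ is multiplied by a constant. We take $\alpha(x,x')=z^xz_x^{x'}f(z_x)^{-1/k}$, with positive parameters $z,z_0,z_1$. Since $k$ is even, H\"older's inequality gives, for all $x_1,\dots,x_k\in\{0,1\}$,
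\[
\frac12\Big(\prod_i(1+z_{x_i})+\prod_i(1-z_{x_i})\Big)\le\prod_if(z_{x_i})^{1/k}.
\]
Hence $\alpha^{*k}(00)\le f(z)$. We optimize the three parameters and use that $g(x)=g(1-x)$ for even $k$. This gives
\[
G(b)\le g(\omega)+\omega\,g\big(\mu_b(11)/\omega\big)+\bar\omega\,g\big(\mu_b(00)/\bar\omega\big)\le g(\omega),
\]
and the claim is proved.

\proofstep{Step 3: large overlaps}
We show that $G''>0$ at every critical point in $(\omega^2,\omega)$. Then $G$ has no local maximum there, and the lemma follows.

Here $u^2<w$. Write $w=e^{-2x}$ and $u=ae^{-x}$, with $a=e^{-y}$ and $x,y>0$. Put $C_i=\cosh ix$ and $S_i=\sinh ix$. Then
\[
\theta-1=\frac{1-a^2}{S_1^2},\qquad\tilde\theta-1=\frac{1-a^{2K}}{S_K^2},\qquad1-2\omega=\frac{aC_K+a^KC_1}{C_k+a^k}.
\]
Differentiating the last relation at fixed $\omega$ gives $P\,\diff y+Q\,\diff x=0$, where $Z=S_K+Ka^{K-1}S_1$ and
\begin{align*}
P&=ZS_k+(1-a^{2K})C_1+Ka^{K-1}(1-a^2)C_K,\\
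Q&=ZC_k+(KS_1+a^{K-1}S_K)+(1-a^{2K})S_1+Ka^{K-1}(1-a^2)S_K.
\end{align*}
Since $S_K\ge KS_1$, we have $KS_1+a^{K-1}S_K\le Z$. Put $c=\coth x$ and $T=K\coth Kx>c$. Comparing $P$ and $Q$ term by term, and using the convexity of $t\coth t$, we get
\begin{equation}\label{eq:QP}
0<\frac QP\le\frac{C_k+1}{S_k}=\coth\frac{kx}2\le\frac{T+c}{k}.
\end{equation}
Because $\theta$ increases with $b$, it follows that $\diff x/\diff b<0$.

Let $f_1=\frac12(\coth y-1)$ and $f_K=\frac K2(\coth Ky-1)$. By~\eqref{eq:dG}, $G''$ has the sign of
\[
(\ell-1)(1-\tilde\theta^{-1})\Big(\frac QPf_K+T\Big)-(1-\theta^{-1})\Big(\frac QPf_1+c\Big).
\]
Put $\sigma=\theta^{-1/2}\in(0,1)$. At a critical point $\tilde\theta=\theta^{1/(\ell-1)}$, and $\ell\ge3$ implies $(\ell-1)(1-\tilde\theta^{-1})\ge2(1-\sigma)$. So it is enough to prove
\[
\frac QPJ<2T-(1+\sigma)c,\qquad\text{where }J:=(1+\sigma)f_1-2f_K.
\]
Let $\rho=(T-c)/(T+c)\in(0,1)$. The right side equals $\frac12(T+c)(1-\sigma+(3+\sigma)\rho)$. By~\eqref{eq:QP} it suffices to show that
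\begin{equation}\label{eq:target}
J<\frac k2\big(1-\sigma+(3+\sigma)\rho\big).
\end{equation}

We use the inequality
\begin{equation}\label{eq:coth}
(K\coth Kt)^2\ge\coth^2t+\tfrac23(K^2-1),\qquad t>0.
\end{equation}
It holds because $t^2/\sinh^2t+t^2/3$ is increasing, which follows from $t\coth t-1\le t^2/3$. Apply~\eqref{eq:coth} at $t=y$, and then the Cauchy--Schwarz inequality with the unit vector whose first entry is $(3+\sigma)/4$. Since $K\ge3$,
\begin{align*}
K\coth Ky&\ge\frac{3+\sigma}4\coth y+\sqrt{\frac{7(1-\sigma)(K^2-1)}{24}}\\
&\ge\frac{3+\sigma}4\coth y+\frac{(1-\sigma)K}{2}.
\end{align*}
Hence
\[
J\le K-1-\frac{(1-\sigma)K}2+\frac{1-\sigma}4-\frac{(1-\sigma)f_1}{2}.
\]
The formula for $\theta-1$ gives $f_1+1=\sigma^2(c^2-1)/(1-\sigma^2)$. Therefore
\begin{align*}
J-\frac{k(1-\sigma)}2&\le\sigma K-1+\frac{1-\sigma}4-\frac{\sigma^2(c^2-1)}{2(1+\sigma)}\\
&\le\sigma\Big(k-\frac74\Big)-\frac{\sigma^2c^2}{2(1+\sigma)}.
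\end{align*}

Inequality~\eqref{eq:coth} at $t=x$ gives $c^2\ge k(K-1)(1-\rho)^2/(6\rho)$. Put $v=\rho(1+\sigma)/\sigma\ge2\rho$ and $B=(K-1)/12\ge1/6$. Using $3+\sigma\ge2(1+\sigma)$, we see that~\eqref{eq:target} follows from
\[
B\,\frac{(1-\rho)^2}{v}+v>1-\frac7{4k}.
\]
This is clear if $v\ge1$. If $v<1$, the left side is at least $B(1-v)/v+v$. This quantity is at least $1$ if $B\ge1$, and at least $1-(1-\sqrt B)^2$ in any case. For $B<1$ we use $k=12B+2$ to get
\[
k(1-\sqrt B)^2\le\frac{12}{16}+2\big(1-6^{-1/2}\big)^2<\frac74.
\]
This proves~\eqref{eq:target}.
\end{proof}

\section{Bits of degree three}\label{app:three}

\begin{proof}[Proof of Lemma~\ref{lem:three}]
By Lemma~\ref{lem:curve}(a) we have $\ell=3$. We first show that $K\ge22$.

Write $\bar\eta_*=e^{-y}$. By~\eqref{eq:eta3} and $\log(1+t)\ge2t/(2+t)$, we have $y\ge y_0:=2.14/(K-0.43)$. Let $S(t)=(\sinh t)/t$. Then $\lambda_2(\eta_*)=S(y)/S(Ky)\le S(y_0)/S(Ky_0)$ by Lemma~\ref{lem:pot}(a). Suppose that $3\le K\le21$. Then $y_0\in[0.1,0.84]$, and $Ky_0=2.14+0.43y_0$. The function $S$ is convex, with $S(2.14)>1.958$ and $S'(2.14)>1.095$. On this range of $y_0$ we therefore have
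\[
S(Ky_0)\ge1.958+0.47y_0>2+0.35y_0^2\ge2S(y_0).
\]
The middle inequality needs checking only at the two endpoints. So $2\lambda_2(\eta_*)<1$, contrary to the assumption.

Now let $K\ge22$ and $1\le q\le3/2$. We have $2/K\le\eta_*\le3/k$, by~\eqref{eq:eta3} and because $\pi^{\eta_*}$ has mean $3$. So at $\eta=\eta_*$,
\[
\bar\eta\ge0.86,\qquad\zeta\ge0.86,\qquad D\le1.07,\qquad2\lambda_q\frac{\zeta}{K\eta}\le\frac12.
\]
By~\eqref{eq:dp} and~\eqref{eq:slope},
\[
E_*(p_*(3/2))\ge\frac{0.86^2}{1.07\,K}\int_1^{3/2}\frac{q-1}{q^2}\,\diff q>\frac{0.04}{K}.
\]

To bound $\delta$, we use $f(z)\ge1+\binom k2z^2$ and $x\log(e/x)-x^2\le h(x)\le x\log(e/x)$. For $\omega<2/k$ they give
\[
\frac{g(\omega)}{\omega}\ge\frac12\log\frac{\omega K^3}{e}-\frac{3k\omega}4.
\]
This is positive at $\omega=4/K^3$, so $\delta<4/K^3$. Also $p_*(3/2)\ge2\eta_*/3\ge1/K$. Hence
\[
\delta\log\frac1{p_*(3/2)}\le\frac{4\log K}{K^3}<\frac{0.04}{K}.\qedhere
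\]
\end{proof}

\end{document}
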